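# Borrowing of information that benefits every patient subgroup in a basket trial

Claude

*Autonomous unpublished manuscript*

## Abstract

Basket trials study one treatment in several patient subgroups, and their analysis often borrows information across subtrials. With fixed sample sizes, borrowing that improves the estimate for a subgroup under some treatment effects must worsen it under others. We show that this trade-off can be removed by one interim reallocation of the same total number of patients. For normal outcomes and three or more subtrials with at least 17 planned observations each, an explicit two-stage design gives *every* subtrial a strictly smaller mean squared error than its stand-alone analysis, under *every* configuration of effects. The number of subtrials needed is exactly three for normal outcomes and two for Poisson outcomes, while no number suffices for Bernoulli outcomes. With known normal variance, a second design simultaneously gives every subtrial a smaller mean squared error, a shorter confidence interval, higher coverage, and higher power over any prespecified bounded range of effects, with no inflation of type I error. Finally, we characterise the gains attainable in large samples. Only their sum is constrained, so a total gain can be divided among subgroups in any proportions.

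## 1 Introduction

Precision medicine divides patients into subgroups that are often too small to study separately. A basket trial evaluates one treatment in several such subgroups under a common protocol. Much of its statistical appeal is that each subtrial might learn from the others. Hierarchical models (Thall et al., 2003) and their robust extensions (Neuenschwander et al., 2016) were developed for this purpose. Zheng and Wason (2019) let the Hellinger distance between subtrial posteriors govern the borrowing. They compare their approach with no borrowing by simulation, in terms of mean squared error (MSE), interval width, type I error and power in each subtrial.

The concern throughout this literature is the subgroup that differs from the rest. With fixed sample sizes, no analysis can remove that concern. Once the other effects are held fixed, the other subtrials act only as a randomisation device, and a single sample mean is admissible (Blyth, 1951; Hodges and Lehmann, 1951). Likewise, borrowing cannot increase power under strict type I error control when a uniformly most powerful test exists (Kopp-Schneider et al., 2020). Recent work therefore optimises a compromise across scenarios (Sauer et al., 2026) or controls the false discovery rate instead (Azriel et al., 2026).

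Shrinkage theory meets the same obstacle. Stein (1956) and James and Stein (1961) reduce the *sum* of three or more normal MSEs, and Clevenson and Zidek (1975) reduce a weighted sum for two or more Poisson means. An individual component can be harmed considerably (Rao and Shinozaki, 1978). The rules of Efron and Morris (1972) limit that harm without eliminating it.

The closest earlier work combines shrinkage with adaptive sampling. Natarajan and Strawderman (1985) convert part of the James–Stein gain into a chance of stopping early; see also Ghosh et al. (1987). Rosenman and Hunter (2026) allocate patients to minimise the estimated risk of a shrinkage estimator. In these papers the criterion is again the total risk.

In this paper, we show that all subgroups can gain at once. Precision cannot be passed from one subtrial to another, but places in the trial can. At an interim analysis, subtrials that appear to gain from borrowing give up places to those that appear to lose. We prove that the losers can be compensated in full with something left for everyone, and we determine exactly how many subtrials this requires. To our knowledge, such componentwise domination has not been established before.

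Section 2 fixes notation. Section 3 constructs the design. Section 4 treats intervals and tests, proves the matching impossibility results, and characterises the attainable gains. Section 5 discusses limitations. The proofs are in Sections A–D of the Supplementary material.

## 2 Motivating example and notation

The trial motivating Zheng and Wason (2019) has three placebo-controlled subtrials, in early-stage primary biliary cholangitis, late-stage primary biliary cholangitis and Parkinson's disease. Its endpoint is continuous. If patients are randomised in blocks of two, each block supplies one observation, the treatment–placebo difference. In a single-arm trial, each patient supplies one observation.

Subtrial $k=1,\dots,K$ yields independent observations with mean $\theta_k\in\Theta$ and variance $V(\theta_k)$, independently of the other subtrials. They come from a regular natural exponential family, and $\Theta$ is its open interval of means. Our three main models are:

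- normal, with $V=\sigma^2$ and $\Theta=\mathbb R$;
- Poisson, with $V(t)=t$ and $\Theta=(0,\infty)$;
- Bernoulli, with $V(t)=t(1-t)$ and $\Theta=(0,1)$.

The *stand-alone analysis* takes $n_k$ observations in subtrial $k$ and reports their mean. Its MSE is $V(\theta_k)/n_k$.

A *strategy* samples the subtrials sequentially, using past data and randomisation as it wishes, and reports estimators $\hat\theta_k$ with finite MSE for all $\theta\in\Theta^K$. Its final sample sizes $N_k$ must satisfy
$$\sum_k N_k\le\sum_k n_k\qquad\text{in every run of the trial.}$$
The *gain* of subtrial $k$ is
$$\Gamma_k(\theta)=n_k\left\{1-\frac{\mathbb E_\theta(\hat\theta_k-\theta_k)^2}{V(\theta_k)/n_k}\right\}.$$
Thus $\Gamma_k/n_k$ is the proportional reduction in MSE. To first order, $\Gamma_k$ is the number of extra observations that the stand-alone analysis would need to match it. A strategy *benefits every subtrial* if $\Gamma_k(\theta)>0$ for all $k$ and all $\theta\in\Theta^K$.

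We write $\partial_k$ for the partial derivative in coordinate $k$, and $\phi,\Phi$ for the standard normal density and distribution function.

## 3 Methods

Suppose $n_k\ge17$, and split $n_k=m_k+r_k$ with $m_k\ge2$ and $r=\min_k r_k\ge15$. Stage one takes $m_k$ observations, with mean $X_k$. Using the stage-one data from all subtrials, we choose a borrowing term $\psi_k$ and a second-stage size $M_k\ge1$. Let $Z_k$ be the second-stage mean. We report
$$\hat\theta_k=\frac{m_kX_k+r_kZ_k-\psi_k}{n_k}.\tag{1}$$
The weight on $Z_k$ is the planned one, whatever the value of $M_k$.

Define $d_k$ by $\mathbb E(r_k^2/M_k\mid\text{stage one})=r_k+d_k$. Roughly, $d_k$ is the number of places that subtrial $k$ gives up. Given stage one and $M_k$, the mean $Z_k$ is unbiased with variance $V(\theta_k)/M_k$. Expanding the squared error of (1) therefore gives the exact identity
$$\Gamma_k(\theta)=\frac{\mathbb E\{2m_k(X_k-\theta_k)\psi_k-\psi_k^2\}}{V(\theta_k)}-\mathbb E\,d_k.\tag{2}$$
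The first term has an unbiased estimate from stage one, by the identities of Stein (1981) and Hudson (1978). We can therefore offset it through $d_k$ without knowing $\theta$.

It remains to respect the total sample size. Define the convex function
$$F(d)=-\frac{rd}{r+d}+\frac{|d|}{r},\qquad |d|<r.$$

**Property 1.** *If $|d_k|<r$ for all $k$ and $\sum_kF(d_k)\le0$, there are random positive integers $M_k$ with $\mathbb E(r_k^2/M_k)=r_k+d_k$ and with $\sum_kM_k\le\sum_kr_k$ always.*

**Property 2.** *Let $K\ge2$, $b_k\ge0$ and $b=\sum_kb_k\le r/4$. Put*
$$H=\Big(1+\frac3r\Big)\frac{b}{1-b/r},\qquad d_k=\frac HK-b_k.\tag{3}$$
*Then $|d_k|\le r/4$ and $\sum_kF(d_k)\le0$.*

In (3), subtrial $k$ receives compensation $b_k$, and all subtrials share the cost $H$ equally. We now specify $\psi_k$ and $b_k$.

*Normal outcomes.* Let $P$ be either the identity matrix, with $p=K$, or the matrix that subtracts the average of the coordinates, with $p=K-1$. The first choice shrinks towards zero, or after a translation towards any prespecified effects. The second shrinks the subtrials towards one another. Let $S^2$ be the pooled stage-one variance estimate, on $\nu=\sum_k(m_k-1)$ degrees of freedom, and put $c=(p-2)/(1+2/\nu)$. If $\sigma$ is known, take $S=\sigma$ and $\nu=\infty$. Define
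$$y=\frac{PX}{S},\qquad A=\frac{c(p+2)}r,\qquad W=\frac1{A+|y|^2},\qquad e=AW,$$
$$\psi_k=cSWy_k,\qquad b_k=c(p+2)W^2y_k^2.\tag{4}$$

*Poisson outcomes.* Define
$$c=K-1,\qquad A=\frac{K^2-1}r,\qquad W=\frac1{A+\sum_j(X_j+1)},\qquad e=AW,$$
$$\psi_k=cWX_k,\qquad b_k=(K^2-1)W^2(X_k+1).\tag{5}$$

In both cases $0<e\le1$ and $b=re(1-e)\le r/4$. Properties 1 and 2, applied conditionally on stage one, therefore define a strategy.

**Theorem 1.** *These strategies benefit every subtrial. For all $k$ and $\theta$:*

*(i) for normal outcomes with $p\ge3$, and every $\sigma>0$,*
$$\Gamma_k(\theta)\ge\frac cK\,\mathbb E\Big[W\Big\{2p-\Big(1+\frac3r\Big)(p+2)(1-e^2)\Big\}\Big]>0;\tag{6}$$

*(ii) for Poisson outcomes with $K\ge2$,*
$$\Gamma_k(\theta)\ge\frac cK\,\mathbb E\Big[W\Big\{2K-\Big(1+\frac3r\Big)(K+1)(1-e^2)\Big\}\Big]>0.\tag{7}$$

The reallocation is moderate. Up to rounding, each $M_k$ lies between $4r_k/5$ and $4r_k/3$.

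As an example, take $K=6$, known variance, $p=5$ and $m_k=r_k=r\ge30$. If the six effects are equal, then $A=21/r$ and $\mathbb E|y|^2=5/r$. The integrand in (6) is convex in $|y|^2$, so Jensen's inequality gives
$$\frac{\Gamma_k}{n_k}\ge\frac{10-7.7\{1-(21/26)^2\}}{104}>0.07.$$
Every MSE falls by at least 7% when the subgroups agree, and every MSE still falls however much they disagree.

Investigators often expect only some subgroups to be alike. Suppose $\sigma$ is known, and choose a collection of subsets $J\subseteq\{1,\dots,K\}$, each of size at least four, whose union contains every subtrial. Keeping the same $r$, apply (3) and (4) within each $J$, with $p=|J|-1$. This gives $c_J,W_J,\psi^J,d^J$, where both vectors are set to zero outside $J$. Following the multiple shrinkage idea of George (1986), choose constants $\pi_J>0$ and put
$$\omega_J=\frac{\pi_JW_J^{c_J/4}}{\sum_I\pi_IW_I^{c_I/4}},\qquad\psi=\sum_J\omega_J\psi^J,\qquad d=\sum_J\omega_Jd^J.\tag{8}$$
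Here $W_J$ decreases with the sum of squared pairwise discrepancies $(X_j-X_l)^2$ within $J$. Commensurate subsets are therefore favoured.

**Proposition.** *The choice (8) satisfies the conditions of Property 1 and benefits every subtrial.*

## 4 Operating characteristics

### 4.1 Basic settings

We next ask for better estimates, intervals and tests from one design. Let the outcomes be normal with known variance, scaled so that $\sigma=1$. The stand-alone interval is the sample mean plus or minus $z/\sqrt{n_k}$, for a fixed $z>0$. The stand-alone test of $H_0:\theta_k\le0$ is the one-sided normal test at level $\alpha$, with critical value $z_\alpha$.

The following design moves at most one observation. Take $m_k=n_k-2$. It uses constants $Q,C>0$, $\zeta\in(0,1)$ and $A\ge1$. Put
$$W=\frac1{A+|X|^2},\qquad\tau=\frac1{100K},$$
$$a_k(x)=\mathbf 1\{|x|>Q\}+\frac{\mathbb P_0(|X_k|\le Q)}{\mathbb P_0(Q<|X_k|\le Q+1)}\,\mathbf 1\{Q<|x|\le Q+1\},$$
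where $\mathbb P_0$ refers to $\theta_k=0$. Select at most one ordered pair $j\ne k$, with probabilities
$$q_{jk}=\tfrac12W\,(WX_k^2+\tau)\,a_j(X_j).\tag{9}$$
These sum to at most one when $A$ is large. If $(j,k)$ is selected, set $M_j=1$ and $M_k=3$. All other second-stage sizes equal 2.

Let $\bar Y_k$ be the mean of all observations in subtrial $k$. The estimator and interval are
$$\hat\theta_k=\bar Y_k-\frac W{n_k}\Big(\frac{X_k}3+C\arctan X_k\Big),\qquad \hat\theta_k\pm(1-\zeta W)\frac z{\sqrt{n_k}}.\tag{10}$$
We use the weighted test of Cui et al. (1999), which rejects when
$$m_kX_k+\sqrt{2M_k}\,Z_k>z_\alpha\sqrt{n_k}.\tag{11}$$

### 4.2 Results

**Theorem 2.** *Let $K\ge3$ and $n_k\ge\max(6,\,3z^2+4)$ for all $k$. Fix $\alpha\in(0,1)$ and $0<\theta_{\max}<\infty$. The constants in Section 4.1 can be chosen so that, for every $k$ and every $\theta\in\mathbb R^K$:*

1. *the MSE of $\hat\theta_k$ is strictly smaller than that of the stand-alone estimator;*
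2. *the interval (10) is strictly shorter than the stand-alone interval for every data set, and has strictly higher coverage probability;*
3. *the test (11) rejects with probability at most $\alpha$ if $\theta_k\le0$;*
4. *its power is strictly higher than that of the stand-alone test if $0<\theta_k\le\theta_{\max}$.*

For 95% intervals, $n_k\ge16$ suffices. In part 4, the effects in the other subtrials are unrestricted. The power gain comes from moving observations between hypotheses, as in other two-stage designs (Zehetmayer et al., 2005). It therefore does not contradict Kopp-Schneider et al. (2020).

The next result applies to every strategy, however many interim analyses it uses.

**Theorem 3.** *Every strategy satisfies*
$$\int u^2\sum_k\Gamma_k\,d\theta\le4\int\sum_kV(\theta_k)(\partial_ku)^2\,d\theta\tag{12}$$
*for all Lipschitz $u$ with compact support in $\Theta^K$. Moreover, in each of the following cases, if $\Gamma_k\ge0$ everywhere for all $k$, then every $\Gamma_k$ is identically zero:*

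1. *normal outcomes and $K\le2$;*
2. *Poisson outcomes and $K=1$;*
3. *Bernoulli outcomes and any $K$;*
4. *any of these three models and any $K$, if the sample sizes do not depend on the data;*
5. *any $K$, if all the estimators are unbiased.*

Theorems 1 and 3 give the exact thresholds.

**Corollary.** *Suppose all $n_k\ge17$. A strategy that benefits every subtrial exists if and only if $K\ge3$ for normal outcomes, whether the common variance is known or unknown. One exists if and only if $K\ge2$ for Poisson outcomes. None exists for Bernoulli outcomes.*

Cases 4 and 5 show that both reallocation and bias are needed. Case 3 parallels the absence of a Stein effect on finite sample spaces (Gutmann, 1982).

In large samples, (12) is the only constraint. Fix a sequence of trials with $\min_kn_k\to\infty$. Call smooth functions $\gamma_1,\dots,\gamma_K$ on $\Theta^K$ *attainable* if some sequence of strategies satisfies
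$$\liminf\ \inf_{\theta\in\mathcal C}\{\Gamma_k(\theta)-\gamma_k(\theta)\}\ge0$$
for every $k$ and every compact $\mathcal C\subset\Theta^K$.

**Theorem 4.** *In any regular natural exponential family, $\gamma_1,\dots,\gamma_K$ are attainable if and only if (12) holds with $\sum_k\gamma_k$ in place of $\sum_k\Gamma_k$. Two-stage strategies of the form (1) suffice.*

The link between total risk and elliptic operators goes back to Brown (1971) and Levit (1985). The new point is that the *division* of the total is unconstrained. If any method attains a positive total gain while harming some subgroups, another attains the same total in equal shares.

For example, take normal outcomes and $K\ge3$. Hardy's inequality states that $(K-2)^2\int u^2/|\theta|^2\le4\int|\nabla u|^2$, with a sharp constant. Hence every subtrial can attain
$$\gamma_k(\theta)=\frac{\sigma^2(K-2)^2}{K(1+|\theta|^2)}.$$
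Dilating the test function $u$ shows that $(K-2)^2$ cannot be increased.

## 5 Discussion

Borrowing is usually presented as a bet on the similarity of subgroups. Our results show that the bet is forced by fixing the sample sizes. With three or more normal subtrials, a joint trial can estimate every effect more precisely than separate trials, with no extra patients and no assumption that the effects are related. The type of endpoint matters: the same guarantee is impossible for the response rates of a single-arm oncology basket trial.

Several limitations remain. The gains in Theorem 1 are explicit, but Theorem 2 is an existence result. Its constants may make the gains very small, and its test is not obtained by inverting its interval. The lower bounds on $n_k$ have not been optimised. We have also assumed that stage-one outcomes are available at the interim analysis and that each subgroup can recruit the additional patients.

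Adjustment with known coefficients, such as taking the change from baseline, fits our setting. Estimated covariate effects, as in Zheng and Wason (2019), are not covered. Treating them, and finding a version of Theorem 2 with sizeable gains and unknown variance, are natural next steps.

# Supplementary material

## A. REALLOCATION WITHIN THE TOTAL SAMPLE SIZE

**Proof of Property 1.** Put $t_k=r_k^2/(r_k+d_k)$, which exceeds $r_k/2>1$, and let $j_k=\lfloor t_k\rfloor$. Let $M_k=j_k+1$ with probability
$$\rho_k=\frac{(j_k+1)(t_k-j_k)}{t_k}\in[0,1),$$
and $M_k=j_k$ otherwise. Then $\mathbb E(1/M_k)=1/t_k$, as required. Since $r_k$ is an integer,
$$\mathbb EM_k-t_k=\frac{(t_k-j_k)(j_k+1-t_k)}{t_k}\le\frac{|t_k-r_k|}{t_k}=\frac{|d_k|}{r_k}.$$
Also,
$$t_k-r_k=-d_k+\frac{d_k^2}{r_k+d_k}\le-d_k+\frac{d_k^2}{r+d_k}=-\frac{rd_k}{r+d_k}.$$
Thus $\mathbb EM_k\le r_k+F(d_k)$, and so $\sum_k\mathbb EM_k\le\sum_kr_k$.

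Couple the roundings by systematic sampling (Madow, 1949). Lay half-open intervals of lengths $\rho_1,\dots,\rho_K$ end to end. Draw $U$ uniformly on $[0,1)$, and round $M_k$ up exactly when interval $k$ meets $U+\mathbb Z$. The marginal probabilities are correct, and at most $\lceil\sum_k\rho_k\rceil$ sizes are rounded up. Hence $\sum_kM_k\le\lceil\sum_k\mathbb EM_k\rceil\le\sum_kr_k$. ∎

**Proof of Property 2.** Put $B=b/(1-b/r)\le r/3$ and $h=H/K$. Since $r\ge15$ and $K\ge2$, we have $H\le1.2B$ and $h\le r/5$. In particular, $|d_k|\le r/4$.

The function $f(d)=rd/(r+d)$ is concave. For fixed $b$, the sum $\sum_kf(h-b_k)$ is therefore smallest when one $b_k$ equals $b$. Hence
$$\sum_kf(d_k)\ge(K-1)f(h)+f(h-b)=\frac r{r+h}\Big(H-\frac{rb}{r+h-b}\Big)\ge\frac56(H-B)=\frac{2.5B}r.$$
On the other hand, $\sum_k|d_k|/r\le(H+b)/r\le2.2B/r$. Therefore $\sum_kF(d_k)\le0$. ∎

## B. THE GAIN IN EACH SUBTRIAL

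**Proof of Theorem 1.** For normal outcomes, $S$ is independent of $X$, $P_{kk}=p/K$ and $Py=y$. Integration by parts in $X_k$ gives
$$\mathbb E\{m_k(X_k-\theta_k)\psi_k\}=\sigma^2c\,\mathbb E\Big(\frac pKW-2W^2y_k^2\Big).$$
Let $h=W^2y_k^2$. This is bounded and satisfies $S^2\,\partial h/\partial S^2=(1-2e)h\le h$. Integration by parts against the gamma density of $S^2$ gives
$$\mathbb E(S^2h)=\sigma^2\,\mathbb E\Big(h+\frac2\nu S^2\frac{\partial h}{\partial S^2}\Big)\le\sigma^2\Big(1+\frac2\nu\Big)\mathbb Eh.$$
Thus $\mathbb E\psi_k^2\le\sigma^2c(p-2)\mathbb Eh$, with equality when $\sigma$ is known. The first term of (2) is therefore at least $\mathbb E(2cpW/K-b_k)$. By (3),
$$\Gamma_k\ge\frac1K\,\mathbb E(2cpW-H).\tag{B.1}$$
Since $b=re(1-e)$ and $1-e+e^2\le1$,
$$H=\Big(1+\frac3r\Big)rAW\,\frac{1-e}{1-e+e^2}\le\Big(1+\frac3r\Big)rAW(1-e^2).\tag{B.2}$$
Substituting $rA=c(p+2)$ proves the first inequality in (6). Strict positivity follows from $e>0$ and $2p\ge1.2(p+2)$ for $p\ge3$.

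For Poisson outcomes, put $T=m_kX_k$ and $W_+=(W^{-1}+1/m_k)^{-1}$. The identity $\mathbb E\{Tg(T)\}=m_k\theta_k\,\mathbb Eg(T+1)$ gives
$$\mathbb E\{m_k(X_k-\theta_k)\psi_k\}=\theta_kc\,\mathbb E\{W_+(1-WX_k)\},$$
$$\mathbb E\psi_k^2=\theta_kc^2\,\mathbb E\{W_+^2(X_k+1/m_k)\}.$$
Because $W-W^2\le W_+\le W$, the first term of (2) is at least
$$\mathbb E\{2cW-c(c+2)W^2(X_k+1)\}=\mathbb E(2cW-b_k).$$
Hence $\Gamma_k\ge\mathbb E(2cKW-H)/K$. Inequality (B.2), now with $rA=c(K+1)$, gives (7). Positivity holds because $2K>1.2(K+1)$ for $K\ge2$. ∎

**Proof of the Proposition.** Scale so that $\sigma=1$. Each $d^J$ satisfies the conditions of Property 1, since $F(0)=0$. By convexity of $F$, so does $d$.

Put $u_J=W_J^{c_J/4}$ and $u=\sum_J\pi_Ju_J$. Then $\psi^J=-2\nabla\log u_J$ and $\psi=-2\nabla\log u$. Consequently,
$$2\partial_k\psi_k-\psi_k^2=-\frac{4\,\partial_k^2u}u=\sum_J\omega_J\{2\partial_k\psi_k^J-(\psi_k^J)^2\}.$$
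By (2) and integration by parts,
$$\Gamma_k=\mathbb E\sum_{J\ni k}\omega_J\{2\partial_k\psi_k^J-(\psi_k^J)^2-d_k^J\}.$$
Each expression in braces equals $(2cpW-H)/K$ computed within $J$. This is positive for every data set by (B.2). At least one $J$ contains $k$, so $\Gamma_k>0$. ∎

## C. ESTIMATES, INTERVALS AND TESTS FROM ONE DESIGN

**Proof of Theorem 2.** We choose the constants in the order $Q,C,\zeta,A$. Each must be large enough (for $\zeta$, small enough) to meet finitely many conditions. We may therefore fix $k$, and write $m=m_k$ and $n=n_k$.

*Step 1: preliminaries.* The likelihood ratio of $|X_j|$ under $\theta_j$ against zero is proportional to $\cosh(m_j\theta_j|x|)$, which is nondecreasing in $|x|$. The ratio $\mathbb P(Q<|X_j|\le Q+1)/\mathbb P(|X_j|\le Q)$ is thus smallest at $\theta_j=0$. It follows that
$$\mathbb E_\theta a_j(X_j)\ge1\quad\text{for all }\theta,\qquad\mathbb E_0a_j(X_j)=1.\tag{C.1}$$

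Put $U=X-\theta$, $w=W(\theta)\le1/A$ and $v_j=w\theta_j^2$, so that $\sum_jv_j\le1$. Below, $O(w^{3/2})$ denotes a term bounded by $w^{3/2}$ times a polynomial in $|U|$, whose coefficients may depend on $Q$ and $C$ but not on $\theta$ or $A$. Its expectation is at most a constant times $w^{3/2}$ in absolute value.

The function $W^{-1/2}$ is 1-Lipschitz and at least one. So $W\le w(1+|U|)^2$ on the segment from $\theta$ to $X$. The first derivatives of $W$ and $W^2x_j^2$, and the second derivatives of $Wx_k$, are bounded by constant multiples of $W^{3/2}$. Taylor's theorem now gives
$$\begin{gathered}W=w+O(w^{3/2}),\qquad W^2X_j^2=wv_j+O(w^{3/2}),\\WX_k=w\theta_k+wU_k-2w^2\theta_k\,\theta^{\mathsf T}U+O(w^{3/2}).\end{gathered}\tag{C.2}$$

Let $q^-=\sum_{j\ne k}q_{kj}$ and $q^+=\sum_{j\ne k}q_{jk}$. These are the conditional probabilities that $M_k=1$ and $M_k=3$.

*Step 2: the test.* The variable $\varepsilon=\sqrt{M_k}(Z_k-\theta_k)$ is standard normal and independent of $(X,M_k)$. If $\theta_k\le0$, the left side of (11) is at most $mU_k+\sqrt2\,\varepsilon\sim N(0,n)$. This proves part 3.

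Now let $0<\theta_k\le\theta_{\max}$. The conditional power given $X$ and $M_k=i$ is
$$\Pi_i=\Phi\{\xi(X_k)+\theta_k\sqrt i\},\qquad\xi(x)=\frac{mx-z_\alpha\sqrt n}{\sqrt2}.$$
The stand-alone power is $\mathbb E\Pi_2$, so the change in power is
$$\Delta=\mathbb E\{q^+(\Pi_3-\Pi_2)-q^-(\Pi_2-\Pi_1)\}.$$

Let $W_0=(A+\sum_{j\ne k}X_j^2)^{-1}$, which is independent of $X_k$. By (9), $q^-\le W_0a_k(X_k)$. For any fixed $j\ne k$, we also have $q^+\ge\tau W_0a_j(X_j)/4$ when $|X_k|\le1$. Applying the first expansion in (C.2) to $W_0$, and using (C.1), gives $\mathbb E\{W_0a_j(X_j)\}\ge\mathbb EW_0/2$ for large $A$, uniformly in $\theta$.

By the mean value theorem and compactness,
$$\mathbb E[\mathbf 1\{|X_k|\le1\}(\Pi_3-\Pi_2)]\ge c_1\theta_k,$$
where $c_1>0$ does not depend on $\theta$, $Q$ or $A$. The likelihood ratio of $X_k$ under $\theta_k$ against zero is at most $\exp(m\theta_{\max}|x|)$. Using $\mathbb E_0a_k=1$, we obtain $\mathbb E\{a_k(X_k)(\Pi_2-\Pi_1)\}\le\theta_k\delta(Q)$, where
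$$\delta(Q)=\sup_{|x|>Q,\ 0\le s\le2\theta_{\max}}\exp(m\theta_{\max}|x|)\,\phi\{\xi(x)+s\}.$$
This tends to zero as $Q\to\infty$. Combining the bounds,
$$\Delta\ge\theta_k\,\mathbb EW_0\,\{\tau c_1/8-\delta(Q)\}.$$
Fix $Q$ so that the last factor is positive. Part 4 follows for all large $A$.

*Step 3: the value of one observation.* Let $\ell(t)$ be either $t^2$ or $\mathbf 1\{|t|>z/\sqrt n\}$. For real $N>0$, put $R(N)=\mathbb E\ell(\varepsilon/\sqrt N)$, and let $\rho=-R'(n)>0$. Then
$$0<R(n-1)-R(n)\le\tfrac65\rho,\qquad R(n)-R(n+1)\ge\tfrac56\rho.\tag{C.3}$$
For squared error, this follows from $R(N)=1/N$ and $n\ge6$. For the indicator loss, $-R'(N)=z\phi(z\sqrt{N/n})/\sqrt{nN}$. On $[n-1,n+1]$, its logarithmic derivative is at most $(1+z^2)/\{2(n-1)\}\le1/6$ in absolute value. Since $\exp(1/6)<6/5$, (C.3) follows.

Define
$$\Lambda_i(t,s)=\mathbb E\,\ell\Big(\frac{mt+\sqrt i\,\varepsilon}{m+i}-s\Big),\qquad i=1,2,3.$$
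For $|s|\le1$, these functions and their first three $s$-derivatives are bounded by a constant times $1+t^2$. From now on let $s=W(X_k/3+C\arctan X_k)/n$. This is bounded by a constant times $W^{1/2}$, so $|s|\le1$ for large $A$. Conditioning on $X$ and $M_k$ gives
$$\mathbb E\ell(\hat\theta_k-\theta_k)-R(n)=E_1+E_2+E_3,$$
where
$$\begin{aligned}E_1&=\mathbb E\{\Lambda_2(U_k,s)-\Lambda_2(U_k,0)\},\\E_2&=\mathbb E\{q^-(\Lambda_1-\Lambda_2)(U_k,s)\},\\E_3&=\mathbb E\{q^+(\Lambda_3-\Lambda_2)(U_k,s)\}.\end{aligned}$$

*Step 4: the effect of borrowing.* We can write $\Lambda_2(t,s)=L(mt/n-s)$, where $L$ is smooth and even, with $L'>0$ on $(0,\infty)$. Put $\lambda(t)=L'(mt/n)$. The derivative of a Gaussian expectation with respect to the variance is half its second derivative with respect to the mean. This fact, symmetry, and integration by parts give, respectively,
$$\mathbb EL''(mU_k/n)=2n^2\rho,\qquad\mathbb E\lambda(U_k)=0,\qquad\mathbb E\{U_k\lambda(U_k)\}=2n\rho.$$
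Expand $E_1$ to second order in $s$, and apply (C.2). The terms involving $U_j$, $j\ne k$, have mean zero. We obtain
$$E_1=\rho w\Big\{-\frac23(1-2v_k)+\frac{v_k}9\Big\}-\frac{Cw}nI(\theta_k)+O(w^{3/2}),$$
where
$$I(t)=\mathbb E[\lambda(U_k)\{\arctan(t+U_k)-\arctan t\}].$$
The integrand is nonnegative. Restricting it to $|U_k|\le1$ shows that $I(t)\ge c_2/(1+t^2)$ for some $c_2>0$.

*Step 5: the effect of reallocation.* In $E_2$ and $E_3$, replacing $s$ by zero changes the value by $O(w^{3/2})$. The function $a_k-1$ is bounded and compactly supported. Gaussian tail decay and (C.3) therefore give
$$\mathbb E\{a_k(X_k)(\Lambda_1-\Lambda_2)(U_k,0)\}\le\frac65\rho+\frac{c_3}{1+\theta_k^2},$$
where $c_3$ depends on $Q$ but not on $C$, $A$ or $\theta$. By (9) and (C.2),
$$E_2\le\frac35\rho w(1-v_k+K\tau)+\frac{c_3w}{1+\theta_k^2}+O(w^{3/2}).$$
For $j\ne k$, $X_j$ is independent of $U_k$. Using (C.1)–(C.3) and $K-1\ge2$,
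$$E_3\le-\frac56\rho wv_k+O(w^{3/2}).$$

*Step 6: conclusion.* Fix $C\ge nc_3/c_2$. Adding the three bounds yields
$$\mathbb E\ell(\hat\theta_k-\theta_k)-R(n)\le\rho w\Big(-\frac{1-v_k}{15}-\frac{v_k}{18}+0.006\Big)+O(w^{3/2})\le-\frac{\rho w}{25}+O(w^{3/2}).$$
Since $w\le1/A$, this is at most $-\rho w/50$ for large $A$, uniformly in $\theta$. Squared error loss gives part 1.

Given $X$ and $M_k$, the density of $\hat\theta_k$ is bounded by a constant depending only on $n$. Shortening the interval by the factor $1-\zeta W$ thus reduces coverage by at most a constant times $\zeta\,\mathbb EW$. This is at most $c_4\zeta w$, with $c_4$ free of $A$ and $\theta$. Choose $\zeta<\rho/(50c_4)$, with $\rho$ taken for the indicator loss. This proves part 2. ∎

## D. THE LIMITS OF BORROWING

**Proof of Theorem 3.** We combine the sequential information inequality (Wolfowitz, 1947) with the method of Hodges and Lehmann (1951). If $\sigma$ is unknown, hold it fixed.

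Let $T_k$ be the sum of the observations taken in subtrial $k$. Up to a factor free of $\theta$, the likelihood of the trial record is
$$\exp\sum_k\{\eta(\theta_k)T_k-N_k\kappa(\theta_k)\},\qquad\eta'(t)=\frac1{V(t)},\quad\kappa'(t)=\frac t{V(t)}.$$
The vector $(N_1,\dots,N_K)$ takes finitely many values. The first two moments of $\hat\theta_k$ are therefore finite sums of Laplace transforms multiplied by smooth functions. They are smooth in $\theta$ and may be differentiated under the integral.

Write $V=V(\theta_k)$, $D_k=T_k-N_k\theta_k$ and $f_k=-n_k(\mathbb E\hat\theta_k-\theta_k)$. Optional stopping gives $\mathbb ED_k=0$ and $\mathbb ED_k^2=V\,\mathbb EN_k$. Differentiating $\mathbb E\hat\theta_k$ gives $\operatorname{Cov}(n_k\hat\theta_k,D_k)=V(n_k-\partial_kf_k)$. Expanding $\operatorname{Var}(n_k\hat\theta_k-D_k)\ge0$, we find
$$\Gamma_k+n_k-\mathbb EN_k\le2\partial_kf_k-f_k^2/V.\tag{D.1}$$
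Multiply by $u^2$ and integrate by parts in $\theta_k$. Since
$$-4uf_k\,\partial_ku-u^2f_k^2/V\le4V(\partial_ku)^2,$$
we obtain, for all fixed values of the other coordinates,
$$\int u^2(\Gamma_k+n_k-\mathbb EN_k)\,d\theta_k\le4\int V(\partial_ku)^2\,d\theta_k.\tag{D.2}$$
Integrate over the other coordinates and sum over $k$. As $\sum_k(n_k-\mathbb EN_k)\ge0$, this proves (12).

Now suppose all gains are nonnegative. In each of the three models, $\eta$ maps $\Theta$ onto $\mathbb R$. The functions $\chi_j(t)=(1-|\eta(t)|/j)_+$ have compact support, increase to one, and satisfy
$$\int V(\chi_j')^2\,dt=\frac2j.$$
We use the following test functions in (12):

- For $K=1$, take $u=\chi_j$. The right side is $8/j$.
- For Bernoulli outcomes, take $u=\prod_k\chi_j(\theta_k)$. Since $\Theta$ has length one, the right side is at most $8K/j$.
- For normal outcomes with $K=2$, take $u=\{1-\log(1+|\theta|)/j\}_+$. The right side is at most $8\pi\sigma^2/j$.

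In each case, monotone convergence gives $\int\sum_k\Gamma_k=0$. Continuity then proves cases 1–3.

In case 4, each $\mathbb EN_k$ is constant. If $\mathbb EN_k\le n_k$, apply (D.2) with $u=\chi_j(\theta_k)$ and let $j\to\infty$. This forces $\Gamma_k\equiv0$ and $\mathbb EN_k=n_k$. Thus $\mathbb EN_k\ge n_k$ for every $k$. The total sample size constraint forces equality throughout, so all gains vanish.

In case 5, $f_k\equiv0$. Summing (D.1) gives $\sum_k\Gamma_k\le0$. ∎

**Proof of Theorem 4.** Necessity follows by passing to the limit in (12) on the compact support of $u$.

For sufficiency, fix a compact $\mathcal C\subset\Theta^K$ and $\epsilon>0$. Choose a bounded open box $\Omega\supset\mathcal C$ whose closure lies in $\Theta^K$. On $\Omega$, the operator
$$\mathcal Lu=-4\sum_k\partial_k\{V(\theta_k)\partial_ku\}-u\sum_k\gamma_k$$
is symmetric and uniformly elliptic, with smooth bounded coefficients. Its lowest Dirichlet eigenvalue $\mu$ is the infimum of the Rayleigh quotient, and has an eigenfunction $u$ that is smooth and positive inside $\Omega$ (Gilbarg and Trudinger, 2001, Section 8.12 and Corollary 8.11). The assumed inequality gives $\mu\ge0$.

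Put $f_k=-2V(\theta_k)\,\partial_k\log u$ and $g_k=2\partial_kf_k-f_k^2/V(\theta_k)$. Direct calculation shows that
$$g_k=-\frac{4\,\partial_k\{V(\theta_k)\partial_ku\}}u,\qquad\sum_k(g_k-\gamma_k)=\mu\ge0.$$
Choose a smooth $\chi$ with compact support in $\Omega$, such that $0\le\chi\le1$ and $\chi=1$ near $\mathcal C$. Products with $\chi$ are extended by zero to $\mathbb R^K$. Use (1) with $m_k=\lfloor n_k/2\rfloor$ and
$$\psi_k=(\chi f_k)(X),\qquad d_k=\{\chi(g_k-\gamma_k)\}(X)+\epsilon.$$
The $d_k$ are bounded uniformly over the data and the sample sizes, and $\sum_kd_k\ge K\epsilon$. On bounded sets, $F(d)=-d+O(1/r)$. Property 1 therefore applies for all large $r$.

Uniformly for $\theta\in\mathcal C$, we have $X\to\theta$ in probability, $m_k\mathbb E(X_k-\theta_k)^2=V(\theta_k)$ and $m_k\mathbb E|X_k-\theta_k|^3\to0$. Condition on the other coordinates of $X$ and expand $\chi f_k$ in coordinate $k$. This gives
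$$\mathbb E\{m_k(X_k-\theta_k)\psi_k\}\to V(\theta_k)\,\partial_kf_k(\theta)$$
uniformly on $\mathcal C$. Likewise, $\mathbb E\psi_k^2\to f_k^2$ and $\mathbb Ed_k\to g_k-\gamma_k+\epsilon$. By (2),
$$\Gamma_k\to g_k-(g_k-\gamma_k+\epsilon)=\gamma_k-\epsilon$$
uniformly on $\mathcal C$. A diagonal choice, with $\mathcal C$ exhausting $\Theta^K$ and $\epsilon\downarrow0$ sufficiently slowly along the sequence of trials, completes the proof. ∎
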